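\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{comm}[thm]{Comment}

\def\cL{\mathcal{L}}
\def\fm{\mathfrak{m}}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{im}}
\def\End{\operatorname{End}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\E{\mathbb{E}}

\title{The Lefschetz properties of complete intersections\\ up to a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Artinian complete intersection in characteristic zero is conjectured to have the weak and strong Lefschetz properties. These properties predict the dimension of the quotient by each power of a general linear form. We prove that the true dimension is at most twice the predicted one, for every power, in any number of variables and for all degrees of the equations. For $n$ equations of equal degree and the first power, this improves the B\'ezout bound by a factor of order $\sqrt n$. We also bound the loss of rank in individual degrees, and show that the strong Lefschetz property is equivalent to a parity condition on Jordan blocks. The conjecture itself remains open.

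The proof combines two ingredients. Linear forms with matrix coefficients turn a complete intersection into a free module over a monomial one. A first order perturbation argument then carries information back to scalar linear forms, at the cost of the factor two. The second step also shows that the Rees number of an Artinian local algebra is at most twice its Dilworth number.
\end{abstract}

\section{Introduction}

A graded Artinian algebra has the weak Lefschetz property if multiplication by a general linear form has maximal rank in every degree. It has the strong Lefschetz property if the same holds for every power of that form. A central conjecture of the subject says that all Artinian complete intersections in characteristic zero have both properties (see \cite{RRR} and the survey \cite{MN}). It holds for monomial complete intersections, and hence for general ones \cite{Stanley,Watanabe,RRR}. For arbitrary equations, the strong property is known in two variables and the weak property in three \cite{HMNW}. Further results treat five quadrics \cite{BFP}, or a range of degrees above those of the equations \cite{BMMN,BM}.

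In this work we show that the conjecture is correct up to a factor of two, with no restriction on the equations. We are not aware of an earlier estimate of this kind with a factor independent of the number of variables. We do not remove the factor two, so we do not settle the conjecture. Comment~\ref{com-limit} explains why our argument cannot do so without new input.

The first tool is a growth inequality for subspaces of a complete intersection (Theorem~\ref{thm-growth}). We derive it by writing each equation as a power of a matrix of linear forms. Such matrices are classical \cite{Childs,BH}, and they were used for complete intersections in \cite{HUB}. The inequality also follows from the Eisenbud--Green--Harris conjecture \cite{EGH}, whose consequences for Sperner theory are studied in \cite{HWW}. As we recall it, a recent preprint \cite{OAI} proves that conjecture in characteristic zero using commuting linear forms with coefficients in a division algebra. We have not checked that preprint and use no result from it, but we do not claim the growth inequality, or the idea of commuting matrix forms, as new.

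The second tool is the weight filtration of a nilpotent operator \cite[\S1.6]{Deligne}. A general linear form raises its own weights by two, and we show that every other linear form raises them by at least one. This is where the factor two is lost. The argument extends the perturbation lemma of Flanders \cite{Flanders}, which also underlies the factor two between commutative and non-commutative rank \cite{FR}. Related statements about commuting nilpotent operators appear in Hodge theory \cite{CK}. Our contribution is to combine the two tools and obtain the bounds stated in the following subsections.

\subsection{Quotients by powers of a general linear form}

Throughout, $K$ is a field of characteristic zero and $S=K[x_1,\ldots,x_n]$. We fix a regular sequence of forms $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n\ge 2$ and put
\[
A=S/(f_1,\ldots,f_n),\qquad h_k=\dim A_k,\qquad s=\sum_{i=1}^n(d_i-1).
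\]
Then $\sum_k h_kt^k=\prod_i(1+t+\cdots+t^{d_i-1})$. In particular, the sequence $h_0,\ldots,h_s$ is positive, symmetric and unimodal. We write $H(e)$ for the sum of its $e$ largest terms, with $H(e)=\dim A$ when $e>s$.

\begin{define}[General element]
Let $\cL$ be a linear space of operators on a finite dimensional vector space. An element $\ell\in\cL$ is \emph{general} if $\rank(\ell^e)\ge\rank(x^e)$ for all $x\in\cL$ and all $e\ge1$.
\end{define}

General elements form a non-empty Zariski open subset of $\cL$. By a general linear form we mean a general element of $A_1$, acting on $A$ by multiplication.

For any linear form $\ell$, the degree $k$ part of $A/(\ell^e)$ has dimension at least $\max(h_k-h_{k-e},0)$. These numbers sum to $H(e)$. So $\dim A/(\ell^e)\ge H(e)$, with equality exactly when $\ell^e$ has maximal rank in every degree. The weak Lefschetz property is the case of equality for $e=1$, and the strong property is equality for all $e$. Our main result is a matching upper bound.

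\begin{thm}[Lefschetz up to a factor of two]\label{thm-main}
Let $\ell$ be a general linear form. For every $e\ge1$,
\[
H(e)\ \le\ \dim A/(\ell^e)\ \le\ H(2e)\ \le\ 2H(e).
\]
In particular, $\dim A/(\ell)\le 2\max_k h_k$.
\end{thm}

For comparison, B\'ezout's theorem gives $\dim A/(\ell)\le d_1\cdots d_{n-1}$. When all the degrees equal $d$, this is $d^{n-1}$, whereas $\max_kh_k=O(d^{n-1}/\sqrt n)$. For $n$ quadrics, Theorem~\ref{thm-main} reads
\[
\binom{n}{\lfloor n/2\rfloor}\le\dim A/(\ell)\le\binom{n+1}{\lfloor (n+1)/2\rfloor}.
\]

\subsection{Ranks in individual degrees}

For a general linear form $\ell$ and $0\le k<s$, define the relative deficiency
\[
\delta_k=1-\frac{\rank(\ell:A_k\to A_{k+1})}{\min(h_k,h_{k+1})}.
\]
The weak Lefschetz property says that every $\delta_k$ vanishes. We bound their sum by a constant.

\begin{thm}\label{thm-deficiency}
We have $\delta_0+\delta_1+\cdots+\delta_{s-1}\le1$.
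\end{thm}

Thus, for every $\epsilon>0$, multiplication by $\ell$ attains a $(1-\epsilon)$ fraction of the maximal rank in all but at most $1/\epsilon$ degrees. Below the middle degree the loss is much smaller, even for high powers of $\ell$.

\begin{thm}\label{thm-tail}
Let $\ell$ be a general linear form and let $0\le k\le m\le s$. Then
\[
\frac{\dim\ker(\ell^{\,m+1-k}:A_k\to A_{m+1})}{h_k}\ \le\ \frac{h_0+\cdots+h_m}{h_m+\cdots+h_s}.
\]
If $m\le s/2-t$ with $t\ge0$, the right hand side is at most $2\exp\left(-2t^2/\sum_i(d_i-1)^2\right)$.
\end{thm}

\subsection{Jordan blocks and a parity criterion}

The next result says that the Jordan blocks of $\ell$ are, in mean square, at least half as long as predicted. It also gives an exact reformulation of the conjecture.

\begin{thm}\label{thm-blocks}
Let $\lambda_1,\lambda_2,\ldots$ be the sizes of the Jordan blocks of a general linear form on $A$. Then
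\[
\frac12\sum_{i=1}^n(d_i^2-1)\ \le\ \frac1{\dim A}\sum_b(\lambda_b^3-\lambda_b)\ \le\ \sum_{i=1}^n(d_i^2-1).
\]
Moreover, the following are equivalent.
\begin{enumerate}
\item $A$ has the strong Lefschetz property.
\item All the $\lambda_b$ have the same parity.
\item No two of the $\lambda_b$ differ by exactly one.
\item The upper bound above is an equality.
\end{enumerate}
\end{thm}

\subsection{Rees and Dilworth numbers}

Let $(R,\fm)$ be a finite dimensional commutative local $K$-algebra with residue field $K$. It need not be graded. Its Dilworth number $d(R)$ is the maximum of $\dim I/\fm I$ over all ideals $I$. Its Rees number $r(R)$ is the minimum of $\dim R/(x)$ over $x\in\fm$. Watanabe \cite{Watanabe} proved that $d(R)\le r(R)$; see \cite{Ikeda} for a further comparison of the two numbers. We prove a converse.

\begin{thm}\label{thm-rees}
We have $r(R)\le 2\,d(R)$.
\end{thm}

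\subsection{Organization}

Section~\ref{sec-growth} proves the growth inequality. Section~\ref{sec-weights} introduces weights and proves Theorem~\ref{thm-main}. Theorems~\ref{thm-deficiency} and~\ref{thm-tail} are proved in Section~\ref{sec-degrees}, Theorem~\ref{thm-blocks} in Section~\ref{sec-blocks}, and Theorem~\ref{thm-rees} in Section~\ref{sec-rees}.

\section{Matrix roots and growth of subspaces}\label{sec-growth}

The goal of this section is the following inequality.

\begin{thm}[Growth]\label{thm-growth}
For $0\le k<s$ and every subspace $U\subset A_k$,
\[
\frac{\dim(A_1U)}{h_{k+1}}\ \ge\ \frac{\dim U}{h_k}.
\]
\end{thm}

The dimensions involved do not change under field extension, so in this section we assume that $K$ is algebraically closed. We begin with the classical linearization of a form \cite{Childs,BH}, including the short proof.

\begin{claim}\label{cla-root}
For every form $f\in S$ of degree $d\ge2$ there is a square matrix $\Lambda$ of linear forms such that $\Lambda^d=f\cdot I$.
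\end{claim}

\begin{proof}
The $d$-th powers of linear forms span $S_d$, so $f=u_1^d+\cdots+u_N^d$ for some linear forms $u_j$. Let $\omega$ be a primitive $d$-th root of unity. Let $X$ be the $d\times d$ cyclic shift and let $Z=\operatorname{diag}(1,\omega,\ldots,\omega^{d-1})$, so that $X^d=Z^d=I$ and $ZX=\omega XZ$. Put
\[
\gamma_j=Z^{\otimes(j-1)}\otimes X\otimes I^{\otimes(N-j)}.
\]
Then $\gamma_j^d=I$, and $\gamma_j\gamma_i=\omega\gamma_i\gamma_j$ for $i<j$. If $ba=\omega ab$, the $q$-binomial theorem gives $(a+b)^d=a^d+b^d$. Applying this repeatedly to $\Lambda=\sum_ju_j\gamma_j$ gives $\Lambda^d=\sum_ju_j^d\cdot I$.
\end{proof}

Let $B=K[y_1,\ldots,y_n]/(y_1^{d_1},\ldots,y_n^{d_n})$ be the monomial complete intersection with the same degrees as $A$.

\begin{lem}\label{lem-free}
There are a non-zero finite dimensional vector space $E$ and commuting elements $\Lambda_1,\ldots,\Lambda_n\in A_1\otimes\End(E)$ with the following property. Letting $y_i$ act by $\Lambda_i$ makes $A\otimes E$ a graded $B$-module isomorphic to $B\otimes E$.
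\end{lem}

\begin{proof}
By Claim~\ref{cla-root}, choose $\Lambda_i\in S_1\otimes\End(E_i)$ with $\Lambda_i^{d_i}=f_i\cdot I$. Put $E=E_1\otimes\cdots\otimes E_n$ and let $\Lambda_i$ act on the $i$-th factor. Since $S$ is commutative, the $\Lambda_i$ commute. Hence $N=S\otimes E$ is a graded module over $P=K[y_1,\ldots,y_n]$, on which $y_i^{d_i}$ acts as $f_i$.

The module $N$ is finitely generated over $K[f_1,\ldots,f_n]$, and therefore over $P$. The elements $y_i^{d_i}$ form a regular sequence on $N$, so $N$ has depth $n$. By the Auslander--Buchsbaum formula, $N$ is a free graded $P$-module. Its Hilbert series is $\dim E/(1-t)^n$, so it has a basis of $\dim E$ elements of degree zero. Thus $N\cong P\otimes E$. Now divide both sides by the submodule generated by the $f_iN=y_i^{d_i}N$.
\end{proof}

\subsection{A result from Sperner theory}

Let $Q=\prod_i\{0,\ldots,d_i-1\}$ be the set of exponents of the non-zero monomials of $B$. Let $Q_k$ be its subset with coordinate sum $k$, so that $|Q_k|=h_k$. For $T\subset Q_k$, let $\nabla T$ be the set of elements of $Q_{k+1}$ obtained from an element of $T$ by increasing one coordinate by one. We use the normalized matching property of products of chains.

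\begin{thm}[\cite{Harper,HK}]\label{thm-matching}
For $0\le k<s$ and every $T\subset Q_k$, we have $|\nabla T|/h_{k+1}\ge|T|/h_k$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-growth}]
Identify $A\otimes E$ with $B\otimes E$ as in Lemma~\ref{lem-free}. Since $\Lambda_i\in A_1\otimes\End(E)$, we have
\begin{equation}\label{eq-contain}
y_i\cdot(U\otimes E)\subset(A_1U)\otimes E\qquad\text{for all } i.
\end{equation}
Fix a basis $e_1,\ldots,e_r$ of $E$. Order the monomials $y^\alpha e_p$, with $\alpha\in Q$, lexicographically by $\alpha$ and then by $p$. The non-zero vectors of a subspace of dimension $a$ have exactly $a$ distinct leading monomials.

Let $T_p\subset Q_k$ be the set of $\alpha$ for which $y^\alpha e_p$ is the leading monomial of a vector in $U\otimes E$. Then $\sum_p|T_p|=r\dim U$. If $u$ has leading monomial $y^\alpha e_p$ and $y_iy^\alpha\ne0$ in $B$, then $y_iu$ has leading monomial $y_iy^\alpha e_p$. By (\ref{eq-contain}), every $y^\beta e_p$ with $\beta\in\nabla T_p$ is therefore a leading monomial of $(A_1U)\otimes E$. Using Theorem~\ref{thm-matching}, we get
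\[
r\dim(A_1U)\ \ge\ \sum_p|\nabla T_p|\ \ge\ \frac{h_{k+1}}{h_k}\sum_p|T_p|\ =\ \frac{h_{k+1}}{h_k}\,r\dim U. \qedhere
\]
\end{proof}

\section{Weights of a general linear form}\label{sec-weights}

\subsection{Spaces of commuting nilpotent operators}

\begin{define}[Weights]
Let $\ell$ be a nilpotent operator on a finite dimensional space $M$. Fix a Jordan basis, consisting of blocks $v,\ell v,\ldots,\ell^{\lambda-1}v$ with $\ell^\lambda v=0$. We call $v$ the \emph{generator} of its block, and give $\ell^av$ the \emph{weight} $2a+1-\lambda$. We write $W_j$ for the span of the basis vectors of weight at least $j$.
\end{define}

The weights in a block of size $\lambda$ are $1-\lambda,3-\lambda,\ldots,\lambda-1$. Clearly $\ell W_j\subset W_{j+2}$.

\begin{claim}\label{cla-window}
For $e\ge1$, the dimension of $M/\ell^eM$ is the number of basis vectors with weight in the interval $[1-e,e]$.
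\end{claim}

\begin{proof}
A block of size $\lambda$ contributes $\min(\lambda,e)$ to $\dim M/\ell^eM$. If $\lambda\le e$, all its $\lambda$ weights lie in the interval. If $\lambda>e$, the interval lies inside $[1-\lambda,\lambda-1]$ and contains exactly $e$ integers of each parity.
\end{proof}

The next claim is the perturbation lemma of \cite{Flanders}.

\begin{claim}\label{cla-perturb}
Let $P(t)=P_0+tP_1+t^2P_2+\cdots$ be a polynomial with coefficients in $\End(M)$. Suppose that $\rank P(t)\le\rank P_0$ for all $t\in K$. Then $P_1(\ker P_0)\subset\im P_0$.
\end{claim}

\begin{proof}
Choose $u_1,\ldots,u_\rho$ so that the vectors $P_0u_i$ form a basis of $\im P_0$, and let $v\in\ker P_0$. The polynomial $P(t)u_1\wedge\cdots\wedge P(t)u_\rho\wedge P(t)v$ vanishes identically. Its coefficient of $t$ is $P_0u_1\wedge\cdots\wedge P_0u_\rho\wedge P_1v$, so $P_1v\in\im P_0$.
\end{proof}

\begin{lem}[Every element raises weights]\label{lem-weights}
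Let $\cL\subset\End(M)$ be a linear space of commuting nilpotent operators, and let $W_j$ be defined by a general $\ell\in\cL$. Then $xW_j\subset W_{j+1}$ for all $x\in\cL$ and all $j$. If no two block sizes of $\ell$ differ by exactly one, then $xW_j\subset W_{j+2}$.
\end{lem}

\begin{proof}
Let $v$ be the generator of a block of size $\lambda$, and expand $xv$ in the Jordan basis. Suppose that $\ell^au$ occurs with non-zero coefficient, where $u$ generates a block of size $\mu$. Since $\ell^\lambda xv=x\ell^\lambda v=0$, we must have $a+\lambda\ge\mu$. The weight of $\ell^au$ therefore exceeds the weight of $v$ by
\begin{equation}\label{eq-gain}
2a+\lambda-\mu\ =\ a+(a+\lambda-\mu),
\end{equation}
which is a sum of two non-negative integers.

Suppose that (\ref{eq-gain}) is zero, so $a=0$ and $\mu=\lambda$. Then $\ell^{\lambda-1}u$ occurs in $\ell^{\lambda-1}xv$ with non-zero coefficient. The image of $\ell^\lambda$ is spanned by basis vectors from blocks of size greater than $\lambda$, so $\ell^{\lambda-1}xv\notin\im\ell^\lambda$. On the other hand, $\ell$ is general, so Claim~\ref{cla-perturb} applies to
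\[
(\ell+tx)^\lambda=\ell^\lambda+t\lambda\,\ell^{\lambda-1}x+\cdots.
\]
It gives $\lambda\,\ell^{\lambda-1}xv\in\im\ell^\lambda$. In characteristic zero this is a contradiction.

Hence (\ref{eq-gain}) is at least one. It equals one only if $(a,\mu)$ is $(0,\lambda-1)$ or $(1,\lambda+1)$. This proves both assertions for generators. They extend to all basis vectors because $x\ell^bv=\ell^bxv$ and $\ell^bW_j\subset W_{j+2b}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

From now until the end of Section~\ref{sec-blocks}, take $M=A$ and $\cL=A_1$, and let $\ell$ be a general linear form. As a graded module over the polynomial ring in $\ell$, the algebra $A$ is a direct sum of cyclic graded modules. So we may choose the Jordan basis to be homogeneous. For $0\le k\le s$ put
\[
F_k(j)=\frac{\dim(W_j\cap A_k)}{h_k},\qquad p_k(j)=F_k(j)-F_k(j+1).
\]
Thus $p_k(j)$ is the fraction of the basis vectors of degree $k$ that have weight exactly $j$.

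By Lemma~\ref{lem-weights}, we have $A_1(W_j\cap A_k)\subset W_{j+1}\cap A_{k+1}$. Theorem~\ref{thm-growth} now gives our basic inequality:
\begin{equation}\label{eq-basic}
F_{k+1}(j+1)\ \ge\ F_k(j)\qquad\text{for } 0\le k<s \text{ and all } j.
\end{equation}

\begin{claim}\label{cla-lym}
For every $j$, we have $\sum_{k=0}^sp_k(j)\le1$.
\end{claim}

\begin{proof}
For $k<s$, inequality (\ref{eq-basic}) gives $p_k(j)\le F_{k+1}(j+1)-F_k(j+1)$. Also $p_s(j)\le1-F_s(j+1)$. These upper bounds sum to $1-F_0(j+1)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound was shown in the introduction, and $H(2e)\le2H(e)$ is clear. Put $b_k=\sum_{j=1-e}^ep_k(j)$. By Claim~\ref{cla-window},
\[
\dim A/(\ell^e)=\sum_{k=0}^sb_kh_k.
\]
We have $0\le b_k\le1$, and $\sum_kb_k\le2e$ by Claim~\ref{cla-lym}. Under these constraints the sum is largest when $b_k=1$ for the $2e$ largest values of $h_k$. So it is at most $H(2e)$.
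\end{proof}

\section{Ranks in individual degrees}\label{sec-degrees}

Each power of $\ell$ sends every basis vector either to zero or to a basis vector, and distinct basis vectors have distinct non-zero images. We can therefore compute kernels and cokernels by counting basis vectors.

\subsection{Proof of Theorem~\ref{thm-deficiency}}

Suppose first that $2k+1\le s$, so $h_k\le h_{k+1}$. The last vector of a block has non-negative weight, so $\ker\ell\subset W_0$. A generator has non-positive weight, so $\ell$ maps $W_0\cap A_k$ onto $W_2\cap A_{k+1}$. By (\ref{eq-basic}),
\[
\dim\ker(\ell|_{A_k})=h_kF_k(0)-h_{k+1}F_{k+1}(2)\le h_k\bigl(F_k(0)-F_k(1)\bigr).
\]
Hence $\delta_k\le p_k(0)$.

Suppose next that $2k+1>s$, so $h_k\ge h_{k+1}$. The cokernel of $\ell:A_k\to A_{k+1}$ is counted by the generators of degree $k+1$. These are the basis vectors of degree $k+1$ and weight at most $0$, other than the images of the basis vectors of degree $k$ and weight at most $-2$. None of the latter is killed by $\ell$. Since $F_k(-1)\le F_{k+1}(0)$, the cokernel has dimension
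\[
h_{k+1}\bigl(1-F_{k+1}(1)\bigr)-h_k\bigl(1-F_k(-1)\bigr)\le h_{k+1}\bigl(F_{k+1}(0)-F_{k+1}(1)\bigr).
\]
Hence $\delta_k\le p_{k+1}(0)$.

The first case uses $p_i(0)$ with $i\le(s-1)/2$, and the second uses $p_i(0)$ with $i>(s+1)/2$. No index is used twice, so Claim~\ref{cla-lym} gives $\sum_k\delta_k\le\sum_ip_i(0)\le1$. \qed

\subsection{Proof of Theorem~\ref{thm-tail}}

Reversing each block, $\ell^av\mapsto\ell^{\lambda-1-a}v$, is a permutation of the Jordan basis. We call it the \emph{reflection}. It sends a vector of degree $i$ and weight $w$ to a vector of degree $i-w$ and weight $-w$.

\begin{claim}\label{cla-reflect}
For $0\le m\le s$, we have $F_m(0)\cdot(h_m+\cdots+h_s)\le h_0+\cdots+h_m$.
\end{claim}

\begin{proof}
For $m\le i\le s$, inequality (\ref{eq-basic}) gives $F_i(i-m)\ge F_m(0)$. So at least $F_m(0)h_i$ basis vectors of degree $i$ have weight at least $i-m$. The reflection sends all these vectors, for all such $i$, to distinct basis vectors of degree at most $m$.
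\end{proof}

Put $e=m+1-k$. If $\ell^av$ has weight $2a+1-\lambda\le-e$, then $a+e\le\lambda-1$, so it is not killed by $\ell^e$. Hence $\ker\ell^e\subset W_{1-e}$. Applying (\ref{eq-basic}) $e-1$ times, we get
\[
\frac{\dim\ker(\ell^e|_{A_k})}{h_k}\le F_k(1-e)\le F_m(0).
\]
Claim~\ref{cla-reflect} now gives the first assertion.

For the second, note that $h_m+\cdots+h_s\ge\frac12\dim A$ when $m\le s/2$. Moreover, $(h_0+\cdots+h_m)/\dim A$ is the probability that $X_1+\cdots+X_n\le m$, where the $X_i$ are independent and uniform on $\{0,\ldots,d_i-1\}$. The sum has mean $s/2$. By Hoeffding's inequality, this probability is at most $\exp(-2t^2/\sum_i(d_i-1)^2)$. \qed

\section{Jordan blocks and parity}\label{sec-blocks}

In this section we prove Theorem~\ref{thm-blocks}. Choose a basis vector uniformly at random, and let $D$ be its degree and $w$ its weight. Then $\E D=s/2$ and $\E w=0$. Summing over the variables and over the blocks, respectively, gives
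\begin{equation}\label{eq-moments}
\Var D=\frac1{12}\sum_i(d_i^2-1),\qquad \E w^2=\frac1{3\dim A}\sum_b(\lambda_b^3-\lambda_b).
\end{equation}
By reflection, $D-w$ has the same distribution as $D$. Comparing variances gives $\E w^2=2\Cov(D,w)$, and consequently
\begin{equation}\label{eq-centre}
\Var(2D-w)=4\Var D-\E w^2.
\end{equation}

\begin{claim}\label{cla-cov}
Let $g\in\{1,2\}$. If $A_1W_j\subset W_{j+g}$ for all $j$, then $\E w^2\ge2g\Var D$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm-growth}, we have $F_{k+1}(j+g)\ge F_k(j)$ for all $j$. It follows that
\[
\E[w\mid D=k+1]\ge\E[w\mid D=k]+g.
\]
So $\E[w-gD\mid D]$ is a non-decreasing function of $D$, and thus has non-negative covariance with $D$. This says that $\Cov(D,w)\ge g\Var D$.
\end{proof}

By Lemma~\ref{lem-weights}, the claim applies with $g=1$. Together with (\ref{eq-centre}) it gives
\[
2\Var D\le\E w^2\le4\Var D.
\]
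In view of (\ref{eq-moments}), these are the two inequalities of the theorem. It remains to prove the equivalences.

\medskip
\noindent$(1)\Rightarrow(2)$. Under the strong Lefschetz property, $\ell^{s-2k}:A_k\to A_{s-k}$ is bijective for every $k\le s/2$. So a block meets degree $k$ if and only if it meets degree $s-k$. Every block therefore occupies an interval of degrees of the form $[i,s-i]$, and has size $s+1-2i$.

\medskip
\noindent$(2)\Rightarrow(3)$. This is immediate.

\medskip
\noindent$(3)\Rightarrow(4)$. By the second part of Lemma~\ref{lem-weights}, Claim~\ref{cla-cov} applies with $g=2$.

\medskip
\noindent$(4)\Rightarrow(1)$. By (\ref{eq-centre}), the variable $2D-w$ is constant, and so equals its mean $s$. On each block, $2D-w$ is the sum of the first and last degrees. So the blocks occupy intervals of the form $[i,s-i]$, which are nested. The rank of $\ell^e:A_k\to A_{k+e}$ is the number of blocks meeting both degrees. For nested intervals this is $\min(h_k,h_{k+e})$. \qed

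\begin{comm}\label{com-limit}
Apart from its Hilbert function, the only property of $A$ used above is Theorem~\ref{thm-growth}. For graded modules, this property does not force maximal rank. Let $M_0=M_1=K^3$, and let $x\in K^3$ act from $M_0$ to $M_1$ by the cross product. Every subspace of $M_0$ generates a subspace of $M_1$ of at least the same dimension. Yet a general $x$ has rank two, and its blocks have sizes $2,2,1,1$. To prove the conjecture along these lines, one must use a further property of complete intersections to exclude blocks of consecutive sizes.
\end{comm}

\section{Rees and Dilworth numbers}\label{sec-rees}

We finish with the proof of Theorem~\ref{thm-rees}. Take $M=R$ and $\cL=\fm$, acting by multiplication. These operators commute and are nilpotent. Let $\ell\in\fm$ be general.

By Lemma~\ref{lem-weights}, we have $\fm W_j\subset W_{j+1}$. Since $R=K\oplus\fm$, each $W_j$ is an ideal, and
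\[
\dim W_j/W_{j+1}\le\dim W_j/\fm W_j\le d(R).
\]
Claim~\ref{cla-window} with $e=1$ now gives
\[
r(R)\le\dim R/(\ell)=\dim W_0/W_1+\dim W_1/W_2\le2\,d(R),
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{BH} J.~Backelin and J.~Herzog, On Ulrich-modules over hypersurface rings, in \emph{Commutative Algebra}, MSRI Publ. 15, Springer, 1989.

\bibitem{BM} V.~Beorchia and R.~M. Mir\'o-Roig, Weak Lefschetz property of equigenerated complete intersections. Applications, preprint, 2025.

\bibitem{BMMN} M.~Boij, J.~Migliore, R.~M. Mir\'o-Roig and U.~Nagel, On the weak Lefschetz property for height four equigenerated complete intersections, \emph{Trans. Amer. Math. Soc. Ser. B} 10 (2023).

\bibitem{BFP} D.~Bricalli, F.~F. Favale and G.~P. Pirola, A theorem of Gordan and Noether via Gorenstein rings, \emph{Selecta Math.} 29 (2023).

\bibitem{CK} E.~Cattani and A.~Kaplan, Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure, \emph{Invent. Math.} 67 (1982).

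\bibitem{Childs} L.~N. Childs, Linearizing of $n$-ic forms and generalized Clifford algebras, \emph{Linear Multilinear Algebra} 5 (1978).

\bibitem{Deligne} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem{EGH} D.~Eisenbud, M.~Green and J.~Harris, Higher Castelnuovo theory, \emph{Ast\'erisque} 218 (1993).

\bibitem{Flanders} H.~Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962).

\bibitem{FR} M.~Fortin and C.~Reutenauer, Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar. Combin.} 52 (2004).

\bibitem{HMNW} T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe, The weak and strong Lefschetz properties for Artinian $K$-algebras, \emph{J. Algebra} 262 (2003).

\bibitem{HWW} T.~Harima, A.~Wachi and J.~Watanabe, The EGH conjecture and the Sperner property of complete intersections, \emph{Proc. Amer. Math. Soc.} 145 (2017).

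\bibitem{Harper} L.~H. Harper, The morphology of partially ordered sets, \emph{J. Combin. Theory Ser. A} 17 (1974).

\bibitem{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, Linear maximal Cohen--Macaulay modules over strict complete intersections, \emph{J. Pure Appl. Algebra} 71 (1991).

\bibitem{HK} W.~N. Hsieh and D.~J. Kleitman, Normalized matching in direct products of partial orders, \emph{Stud. Appl. Math.} 52 (1973).

\bibitem{Ikeda} H.~Ikeda, Results on Dilworth and Rees numbers of Artinian local rings, \emph{Japan. J. Math.} 22 (1996).

\bibitem{MN} J.~Migliore and U.~Nagel, A tour of the weak and strong Lefschetz properties, \emph{J. Commut. Algebra} 5 (2013).

\bibitem{OAI} OpenAI, preprint on commuting division-coefficient forms and the Artinian Eisenbud--Green--Harris conjecture, 2026 (cited from memory).

\bibitem{RRR} L.~Reid, L.~G. Roberts and M.~Roitman, On complete intersections and their Hilbert functions, \emph{Canad. Math. Bull.} 34 (1991).

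\bibitem{Stanley} R.~P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner property, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980).

\bibitem{Watanabe} J.~Watanabe, The Dilworth number of Artinian rings and finite posets with rank function, in \emph{Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 11, 1987.

\end{thebibliography}

\end{document}
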